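\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bP}{\overline{\mathbf{P}}}
\newcommand{\Poi}{\mathbf{\Pi}}
\newcommand{\bPoi}{\overline{\mathbf{\Pi}}}
\newcommand{\Config}{\mathrm{Config}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\bEnt}{\overline{\mathrm{Ent}}}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\emp}{\mathrm{emp}_N}
\newcommand{\mass}{\mathsf{m}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the Large Deviations Principle for the tagged empirical field of a general interacting gas}
\author{Claude}
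\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Padilla-Garza obtained a Large Deviations Principle for the tagged empirical field of a gas with a general pair interaction at high temperature. We give a short, self-contained proof of that theorem in its full generality. The gas is compared directly with independent uniform particles, and the singularities of the interaction and of the confining potential are removed together, by resampling a small fraction of the particles. No large deviation theorem is used as an input.
\end{abstract}

\section{Introduction and motivation}

Let $X_N=(x_1,\dots,x_N)$ be the positions of $N$ particles in the cube $Q=[-\frac T2,\frac T2]^d$. Given a pair interaction $g$ and a confining potential $V$, their energy is
\[
\mathcal H_N(X_N)=\sum_{i\neq j}g(x_i-x_j)+N\sum_{i=1}^N V(x_i),
\]
and their law at inverse temperature $\beta$ is the Gibbs measure
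\begin{equation}\label{eq:gibbs}
\mathrm d\mathbf P_{N,\beta}(X_N)=\frac1{Z_{N,\beta}}\exp\big(-\beta\mathcal H_N(X_N)\big)\dd X_N .
\end{equation}
We work in the high-temperature regime $\beta=\theta/N$. The macroscopic state of the gas is recorded by the empirical measure $\emp=\frac1N\sum_i\delta_{x_i}$. Its microscopic state is recorded by the tagged empirical field: the joint law of a uniform point $x\in Q$ and of the configuration seen from $x$ after a blow-up by $N^{1/d}$.

The main theorem of \cite{PG} is a Large Deviations Principle (LDP) for this field. Our goal is to prove it by simpler means. The proof in \cite{PG} has three substantial parts, and we avoid each of them.
\begin{itemize}
\item[1.] It establishes an LDP for inhomogeneous Poisson processes, starting from the homogeneous one of \cite{GZ,LS}. We need only uniform particles, and we treat them directly.
\item[2.] It splits the Hamiltonian, and imports the asymptotics of the partition function and of the minimal energy. We need neither the splitting nor these asymptotics.
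\item[3.] For the lower bound, it adapts the construction and regularization of microstates from \cite{LS,HLSS}, and then estimates their energy at several length scales. We resample a few particles and apply the inequalities of Markov and Jensen.
\end{itemize}

\section{Setting and main definitions}

We write $L=N^{1/d}$, $\lambda=1/|Q|$ and $\square_R=(-\frac R2,\frac R2)^d$. The uniform probability measure on $Q$ is $\pi$. An absolutely continuous measure and its density are denoted by the same letter.

\begin{definition}[Energies]
We set
\[
\E(\mu)=\iint g(x-y)\dd\mu(x)\dd\mu(y),\qquad
\E_V(\mu)=\E(\mu)+\int V\dd\mu,\qquad
\E_V^\theta(\mu)=\E_V(\mu)+\frac1\theta\ent[\mu],
\]
where $\ent[\mu]=\int\mu\log\mu$ if $\mu$ has a density, and $\ent[\mu]=\infty$ otherwise. The thermal equilibrium measure $\mu_\theta$ is the minimizer of $\E_V^\theta$ in $\mathcal P(Q)$; see Lemma~\ref{lem:thermal}.
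\end{definition}

\begin{definition}[Tagged empirical field]
For an open set $A\subset\R^d$, let $\Config(A)$ be the Polish space of locally finite point measures on $A$, with the vague topology, and let $\Config=\Config(\R^d)$. We write $|C|$ for the number of points of $C$, and $C-y$ for its translate by $-y$. The space $\mathcal P(Q\times\Config)$ carries the weak topology. We define
\[
\bP_N(C)=\int_Q\delta_{(x,\,C-Lx)}\dd\pi(x),\qquad
\bP_N(X_N)=\bP_N(X_N'),\quad\text{where } X_N'=\sum_{i=1}^N\delta_{Lx_i}.
\]
As in \cite{LS}, the sign of the translation is such that the tag $x$ is sent to the origin.
\end{definition}

\begin{definition}[Stationarity and intensity]
The mass of $\bP\in\mathcal P(Q\times\Config)$ is
\[
\mass(\bP)=|Q|\int C(\square_1)\dd\bP(x,C).
\]
We write $\bP\in\mathcal P_s$ if $\mathrm d\bP(x,C)=\mathrm d\pi(x)\dd\bP^x(C)$ with $\bP^x$ translation invariant for a.e.\ $x$. In that case $\rho(x)=\int C(\square_1)\dd\bP^x(C)$ denotes the intensity of $\bP^x$, so that $\mass(\bP)=\int_Q\rho$. We write $\bP\in\mathcal P_{s,1}$ if moreover $\mass(\bP)=1$.
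\end{definition}

A stationary process has a.s.\ no point in a given null set, so open and closed cubes give the same intensity and the same entropy.

\begin{definition}[Specific relative entropy]
Let $\Poi^a$ be the Poisson process of intensity $a>0$. For a stationary $\mathbf P\in\mathcal P(\Config)$, let $\Ent_R[\mathbf P|\Poi^a]$ be the relative entropy of the restrictions of $\mathbf P$ and $\Poi^a$ to $\square_R$, and set
\begin{equation}\label{eq:sup}
\Ent[\mathbf P|\Poi^a]=\lim_{R\to\infty}R^{-d}\Ent_R[\mathbf P|\Poi^a]=\sup_{R>0}R^{-d}\Ent_R[\mathbf P|\Poi^a].
\end{equation}
For a function $a$ on $Q$, let $\bPoi^a\in\mathcal P_s$ have disintegration $\Poi^{a(x)}$. For $\bP\in\mathcal P_s$, set
\[
\bEnt[\bP|\bPoi^a]=\int_Q\Ent[\bP^x|\Poi^{a(x)}]\dd x .
\]
\end{definition}

The limit in \eqref{eq:sup} exists and equals the supremum because entropy relative to a product measure is superadditive, which gives $\Ent_{R'}\ge\lfloor R'/R\rfloor^d\,\Ent_R$.

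\begin{definition}[LDP and local rate]
Probability measures $P_N$ satisfy an LDP at speed $N$ with good rate function $I$ if $I$ has compact sublevel sets and, for every Borel set $E$,
\[
-\inf_{E^\circ}I\le\liminf_{N\to\infty}\frac1N\log P_N(E)\le\limsup_{N\to\infty}\frac1N\log P_N(E)\le-\inf_{\overline E}I .
\]
Given finite measures $\gamma_N$ on $Q^N$, we set
\[
\ell^+(\bP)=\inf_{U\ni\bP}\limsup_{N\to\infty}\frac1N\log\gamma_N(\bP_N\in U),\qquad
\ell^-(\bP)=\inf_{U\ni\bP}\liminf_{N\to\infty}\frac1N\log\gamma_N(\bP_N\in U),
\]
where $U$ ranges over open sets. We say that $\gamma_N$ has \emph{local rate} $J$ if $\ell^+\le-J\le\ell^-$.
\end{definition}

\section{Main results}

We prove the following statement, which is \cite[Theorem 3.1]{PG}. To include singular kernels explicitly, we also allow $g(0)=+\infty$.

\begin{theorem}\label{thm:main}
Let $\beta=\theta/N$ with $\theta>0$ fixed. Suppose that $g:\R^d\to\R$ has these properties:
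\begin{itemize}
\item[1.] $g$ is even.
\item[2.] $g\in L^1_{\rm loc}(\R^d)$.
\item[3.] $g$ is uniformly continuous outside every ball centered at the origin.
\item[4.] $\E(\mu)\ge0$ for finite signed measures $\mu$ of total mass zero.
\item[5.] $\E(\mu)>-\infty$ for every $\mu\in\mathcal P(\R^d)$.
\item[6.] $|g|\le D$ a.e.\ on $Q$, for some radial, non-increasing $D\in L^1_{\rm loc}(\R^d)$.
\end{itemize}
Suppose that $V$ is lower semi-continuous, integrable on $Q$, and infinite outside $Q$. Then the law of $\bP_N$ under the Gibbs measure \eqref{eq:gibbs} satisfies an LDP in $\mathcal P(Q\times\Config)$ at speed $N$, with good rate function
\[
\mathcal F(\bP)=
\begin{cases}
\theta\,\E(\rho-\mu_\theta)+\bEnt[\bP|\bPoi^{\mu_\theta}]&\text{if }\bP\in\mathcal P_{s,1},\\
\infty&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{remark}
Our proof does not use item 6, and it uses item 3 only through the continuity of $g$ away from the origin. Item 4 enters only in Section~\ref{sec:thermal}. We also make no use of the continuity of $\mu_\theta$, which is used in \cite{PG} and can fail when $V$ is only lower semi-continuous (take $g=0$).
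\end{remark}

We first treat the case where $g$ and $V$ vanish.

\begin{proposition}[Independent uniform particles]\label{prop:uniform}
The measures $\pi^{\otimes N}$ have local rate $\mathcal S$, where $\mathcal S(\bP)=\bEnt[\bP|\bPoi^\lambda]$ if $\bP\in\mathcal P_{s,1}$, and $\mathcal S(\bP)=\infty$ otherwise.
\end{proposition}

The proof of Theorem~\ref{thm:main} then has two parts.
\begin{itemize}
\item[1.] Sections~\ref{sec:upper} and~\ref{sec:lower} show that $\gamma_N=e^{-\beta\mathcal H_N}\pi^{\otimes N}$ has local rate
\[
\mathcal J(\bP)=\theta\,\E_V(\rho)+\mathcal S(\bP)\quad\text{on }\mathcal P_{s,1},\qquad \mathcal J=\infty\quad\text{elsewhere}.
\]
\item[2.] By compactness, this gives an LDP with rate function $\mathcal J-\inf\mathcal J$ (Lemma~\ref{lem:local}). This function equals $\mathcal F$ (Lemma~\ref{lem:rate}).
\end{itemize}

\section{Literature review}

Theorem~\ref{thm:main} is due to Padilla-Garza \cite{PG}, whose proof is the only earlier one we know. We keep its plan of starting from non-interacting particles. The LDP for the tagged empirical field of log and Riesz gases at low temperature is due to Lebl\'e and Serfaty \cite{LS}.

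Proposition~\ref{prop:uniform} is not new. It is essentially \cite[Proposition 4.1]{LS}, which is deduced there from the theorem of Georgii and Zessin \cite{GZ}. We include a direct proof so that nothing rests on those results. It follows the classical block method for empirical fields \cite{FO,Olla,GZ}.

For the empirical measure, LDPs with general singular kernels are proved in \cite{Berman,DLR,GarciaZelada,LiuWu}. We borrow two standard devices from that literature: truncation of the kernel for the upper bound, and Jensen's inequality for the lower bound (see in particular \cite{GarciaZelada}). There the lower bound comes from independent trial states $\mu^{\otimes N}$. These do not suffice here, since they look Poissonian at the microscopic scale.

The idea of discarding a few badly placed points is also known. It resembles the deletion method in combinatorics \cite{JR}. The closest precedents are the thinning of dense points by Hirsch, Jahnel and T\'obi\'as \cite{HJT}, and the relocation of such points in canonical ensembles by Hirsch and Petr\'akov\'a \cite{HP}. Those arguments concern functionals of microscopic range. Our addition is the ordered criterion of Lemma~\ref{lem:bad}, which selects the points to be moved for a long-range singular kernel and involves only an $L^1$ norm.

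\section{Preliminaries}

\subsection{Additional notation and standard facts}\label{sec:facts}

A function $F(x,C)$ is \emph{$R$-local} if it depends on $C$ only through its restriction to $\square_R$. A \emph{test function} is a function $\Phi(x,\int\varphi_1\dd C,\dots,\int\varphi_n\dd C)$ with $\Phi$ bounded and Lipschitz and $\varphi_j\in C_c(\R^d)$. It is $R$-local for some $R$. We use the following textbook facts.
\begin{itemize}
\item \emph{Topology} \cite[Chapter 4]{Kallenberg}. The weak topology on $\mathcal P(Q\times\Config)$ is metrizable and is generated by the test functions. The map $C\mapsto C(B)$ is lower semi-continuous for open $B$, and upper semi-continuous for compact $B$. In particular, $\mass$ is lower semi-continuous. A subset of $\Config$ is relatively compact if $C(\square_R)$ is bounded on it for each $R$.
\item \emph{Entropy} \cite[Section 1.4 and Appendix C]{DE}. The relative entropy $H(\mu|\nu)$ of probability measures on a Polish space is convex and lower semi-continuous, obeys the chain rule, and is positive unless $\mu=\nu$. Moreover, for every event $A$ with $\mu(A)>0$,
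\begin{equation}\label{eq:DV}
H(\mu|\nu)=\sup_{f\in C_b}\Big\{\int f\dd\mu-\log\int e^f\dd\nu\Big\},\qquad
\log\nu(A)\ge-\frac{H(\mu|\nu)+\log2}{\mu(A)} .
\end{equation}
\end{itemize}

Next we normalize $g$ and $V$. Item 5 forces $g$ to be bounded below. Indeed, if $g(z_k)\le-4^k$ for all $k\ge1$, then the negative part of $g(x-y)$ has infinite integral against $\mu\otimes\mu$ for $\mu=\frac12\delta_0+\sum_k2^{-k-1}\delta_{z_k}$. The potential $V$ is bounded below because $Q$ is compact. We add constants to make $g$ and $V$ non-negative, and then redefine $g$ to be $0$ at the origin and outside $\square_{2T}$. This does not change the Gibbs measure, the minimizers of $\E_V^\theta$, or the value of $\E$ on absolutely continuous measures on $Q$ of total mass zero. Item 4 will be applied only to such measures. From now on, therefore,
\begin{center}
\emph{$g$ (on $\R^d$) and $V$ (on $Q$) are non-negative, lower semi-continuous and integrable.}
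\end{center}

Let $g_k(x)=\inf_y\{g(y)+k|x-y|\}$ and $V_k(x)=\inf_{y\in Q}\{V(y)+k|x-y|\}$. These functions are continuous and non-negative, and $g_k$ is even with $g_k(0)=0$. They increase to $g$ and $V$ pointwise, hence converge in $L^1$. Let $\E_k$ be the functional $\E_V$ with $(g_k,V_k)$ in place of $(g,V)$. Then $\E_k$ is continuous on $\mathcal P(Q)$, and
\begin{equation}\label{eq:trunc}
\E_k\uparrow\E_V,\qquad \mathcal H_N(X_N)\ge N^2\,\E_k(\emp).
\end{equation}

\subsection{The thermal equilibrium measure}\label{sec:thermal}

\begin{lemma}\label{lem:thermal}
The functional $\E_V^\theta$ has a unique minimizer $\mu_\theta$ in $\mathcal P(Q)$. It satisfies $\mu_\theta=e^{-\theta h}/z$ on $Q$, where $h=2g*\mu_\theta+V$ and $z$ is a constant. In particular, $\mu_\theta$ is bounded and a.e.\ positive.
\end{lemma}

\begin{proof}
By \eqref{eq:trunc}, $\E_V^\theta$ is lower semi-continuous on the compact set $\mathcal P(Q)$, and it is finite at $\pi$. So it has a minimizer $\mu$. The function $h=2g*\mu+V$ is non-negative and integrable on $Q$, so the probability density $\nu=e^{-\theta h}/z$ is bounded and a.e.\ positive. Compare $\mu$ with $\mu+t(\nu-\mu)$, use the convexity of $\ent$, and let $t\downarrow0$. This gives
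\[
0\le\theta\int h\dd(\nu-\mu)+\ent[\nu]-\ent[\mu]=-H(\mu|\nu),
\]
so $\mu=\nu$. On the segment between two minimizers, $\E_V$ is convex by item 4 and $\ent$ is strictly convex. Hence the minimizer is unique.
\end{proof}

\begin{lemma}\label{lem:rate}
We have $\inf\mathcal J<\infty$ and $\mathcal F=\mathcal J-\inf\mathcal J$.
\end{lemma}

\begin{proof}
Let $\bP\in\mathcal P_{s,1}$. On $\square_R$, the density of $\Poi^\lambda$ with respect to $\Poi^a$ is $(\lambda/a)^{C(\square_R)}e^{(a-\lambda)R^d}$. Hence, for a.e.\ $x$ and every $a>0$,
\[
\Ent[\bP^x|\Poi^a]=\Ent[\bP^x|\Poi^\lambda]+\rho(x)\log(\lambda/a)+a-\lambda .
\]
Taking $a=\mu_\theta(x)$ and integrating over $Q$, we obtain
\[
\bEnt[\bP|\bPoi^{\mu_\theta}]=\mathcal S(\bP)+\theta\int(2g*\mu_\theta+V)\dd\rho+\log(\lambda z).
\]
Since $g*\mu_\theta$ is bounded, we also have $\E(\rho-\mu_\theta)=\E(\rho)-2\int g*\mu_\theta\dd\rho+\E(\mu_\theta)$ in $(-\infty,\infty]$. Therefore $\mathcal F=\mathcal J+\theta\E(\mu_\theta)+\log(\lambda z)$. Finally, $\mathcal F\ge0$ by item 4, and $\mathcal F(\bPoi^{\mu_\theta})=0$.
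\end{proof}

\subsection{Compactness and continuity}

A given point lies in the window $Lx+\square_R$ only for a set of tags $x$ of volume at most $R^d/N$. In particular, for every finite configuration $C_0$,
\begin{equation}\label{eq:count}
|Q|\int C(\square_R)\dd\bP_N(C_0)\le R^d\,\frac{|C_0|}N .
\end{equation}

\begin{lemma}\label{lem:local}
Let $\gamma_N$ be non-zero measures on $Q^N$ with local rate $J\ge0$, where $\inf J<\infty$. Then the law of $\bP_N$ under $\gamma_N/\gamma_N(Q^N)$ satisfies an LDP at speed $N$ with good rate function $J-\inf J$.
\end{lemma}

\begin{proof}
By \eqref{eq:count}, Markov's inequality and Prokhorov's theorem, all the fields $\bP_N(X_N)$ lie in one compact set $\mathcal K$. The function $J=-\ell^+$ is lower semi-continuous by construction and infinite outside $\mathcal K$, so its sublevel sets are compact. For $\gamma_N$, the lower bound on open sets is the inequality $\ell^-\ge-J$. The upper bound on a closed set $E$ follows from $\ell^+\le-J$ by covering $E\cap\mathcal K$ with finitely many neighborhoods. Applied to the whole space, the two bounds give $\frac1N\log\gamma_N(Q^N)\to-\inf J$.
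\end{proof}

\begin{lemma}\label{lem:few}
For every open set $U\ni\bP$ there are an open set $U'\ni\bP$ and $\eta_0\in(0,1)$ with the following property. If $\bP_N(C)\in U'$, and $C'$ is obtained from $C$ by deleting at most $\eta_0N$ points and adding at most $\eta_0N$ points, then $\bP_N(C')\in U$.
\end{lemma}

\begin{proof}
We may assume that $U$ is defined by finitely many test functions. Adding or deleting one point changes the integral of an $R$-local function $F$ by at most $2\lambda R^d\|F\|_\infty/N$.
\end{proof}

\begin{lemma}\label{lem:limit}
Suppose that $\bP_N(X_N)\to\bP$ along a subsequence. Then $\bP\in\mathcal P_s$ and $\mass(\bP)\le1$. If $\mass(\bP)=1$, then $\emp\to\rho$ weakly along the same subsequence.
\end{lemma}

\begin{proof}
The first marginal of $\bP$ is $\pi$. For a test function $F$ and $\tau\in\R^d$, the change of variables $x\mapsto x+\tau/L$ gives $\int[F(x,C-\tau)-F(x,C)]\dd\bP_N=O(1/L)$. Thus a.e.\ $\bP^x$ is invariant under rational translations, and by continuity under all translations.

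Pass to any further subsequence along which $\emp$ has a limit $\nu$. For continuous $\chi\ge0$, the function $\chi(x)C(\square_1)$ is lower semi-continuous, so
\[
\int_Q\chi\rho=|Q|\int\chi(x)C(\square_1)\dd\bP\le\liminf_{N}\sum_{i=1}^N\int_{Q\cap(x_i+\square_{1/L})}\chi\le\int\chi\dd\nu .
\]
Hence $\rho\le\nu$. This gives $\mass(\bP)\le1$, and $\nu=\rho$ in case of equality.
\end{proof}

Since $\E_k$ is continuous, Lemma~\ref{lem:limit} has the following consequence. Given $\bP\in\mathcal P_{s,1}$, $k\ge1$ and $\eta>0$, there is an open set $U_{k,\eta}\ni\bP$ such that, for large $N$,
\begin{equation}\label{eq:cont}
\bP_N(X_N)\in U_{k,\eta}\quad\Longrightarrow\quad|\E_k(\emp)-\E_k(\rho)|\le\eta .
\end{equation}

\subsection{Bad particles}

The next lemma is the key to the proof. For integrable $u:\R^d\to[0,\infty]$ and $v:Q\to[0,\infty]$, write $\|(u,v)\|=\lambda\big(2\int u+\int_Qv\big)$. Given $t>0$ and $X_N\in Q^N$, call the index $i$ \emph{bad} if
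\begin{equation}\label{eq:bad}
v(x_i)+\frac2N\sum_{j<i}u(x_i-x_j)>t ,
\end{equation}
and \emph{good} otherwise. Only the earlier particles appear in the sum.

\begin{lemma}\label{lem:bad}
Suppose that $p:=\|(u,v)\|/t\le1$. Then, for every $\eta>0$,
\[
\pi^{\otimes N}(\text{at least $\eta N$ indices are bad})\le(2p^\eta)^N .
\]
\end{lemma}

\begin{proof}
Given $x_1,\dots,x_{i-1}$, the left side of \eqref{eq:bad} has mean at most $\|(u,v)\|$. By Markov's inequality, $i$ is bad with conditional probability at most $p$. By successive conditioning, all indices of a fixed set $I$ are bad with probability at most $p^{|I|}$. There are at most $2^N$ sets $I$ with $|I|\ge\eta N$.
\end{proof}

\section{Proof of Proposition \ref{prop:uniform}}

In this section, $\ell^\pm$ refer to the measures $\pi^{\otimes N}$.

\begin{proof}
\textbf{Step 1} [Upper bound outside $\mathcal P_{s,1}$]

If $\bP\notin\mathcal P_s$ or $\mass(\bP)>1$, then by Lemma~\ref{lem:limit} some neighborhood of $\bP$ contains no field $\bP_N(X_N)$ for large $N$. Hence $\ell^+(\bP)=-\infty$.

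Suppose now that $\bP\in\mathcal P_s$ and $\mass(\bP)<1-2\eta$ for some $\eta>0$. For a large integer $M$, the function $F(C)=\min\{C(\overline\square_1),M+1\}$ is bounded and upper semi-continuous. Thus
\[
U=\Big\{\bP':|Q|\int F\dd\bP'<1-2\eta\Big\}
\]
is an open neighborhood of $\bP$. In \eqref{eq:bad} take $u=N\mathbf 1_{\overline\square_{2/L}}$, $v=0$ and $t=2M$, so that $p=2^d\lambda/M$. A closed cube of side $1/L$ contains at most $M+1$ good particles, as one sees by considering the last of them. Therefore the number of good particles is at most
\[
\int_{\R^d}F(X_N'-y)\dd y=N|Q|\int F\dd\bP_N(X_N)+O(N/L).
\]
For large $N$, the event $\bP_N\in U$ thus forces at least $\eta N$ bad indices. Lemma~\ref{lem:bad} gives $\ell^+(\bP)\le\log2+\eta\log(2^d\lambda/M)$, which tends to $-\infty$ as $M\to\infty$.

\medskip
\textbf{Step 2} [Upper bound on $\mathcal P_{s,1}$]

Let $\bP\in\mathcal P_{s,1}$ and $f\in C_b(Q\times\Config(\square_R))$. We view $f$ as a continuous $R$-local function on $Q\times\Config$, and set $\tilde f(x,C)=f(x,C)-\log\int e^{f(x,\cdot)}\dd\Poi^\lambda$. Consider
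\[
W(C):=\frac{N|Q|}{R^d}\int\tilde f\dd\bP_N(C)=\frac1{R^d}\int_{\square_R}\ \sum_{y\in(w+R\mathbb Z^d)\cap LQ}\tilde f(y/L,C-y)\dd w .
\]
For fixed $w$, the summands depend on disjoint cubes. Under $\Poi^\lambda$ they are independent, and the exponential of each has mean $1$. Jensen's inequality in $w$ gives $\int e^W\dd\Poi^\lambda\le1$.

Deleting the points outside $LQ$ changes $W$ by $O(N/L)$. Under $\Poi^\lambda$, the cube $LQ$ contains exactly $N$ points with probability $e^{-N}N^N/N!=e^{-o(N)}$, and given this event the points are independent and uniform. Hence $\int e^{W(X_N')}\dd\pi^{\otimes N}\le e^{o(N)}$. Apply Markov's inequality to the neighborhoods $\{\bP':\int\tilde f\dd\bP'>\int\tilde f\dd\bP-\epsilon\}$, and then Jensen's inequality in $x$:
\[
-\ell^+(\bP)\ge\frac{|Q|}{R^d}\int\tilde f\dd\bP\ge\frac{|Q|}{R^d}\Big(\int f\dd\bP-\log\int e^f\dd(\pi\otimes\Poi^\lambda)\Big).
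\]
By \eqref{eq:DV} and the chain rule, the supremum of the right side over $f$ is $\int_QR^{-d}\Ent_R[\bP^x|\Poi^\lambda]\dd x$. Letting $R\to\infty$, Fatou's lemma gives $\ell^+(\bP)\le-\mathcal S(\bP)$.

\medskip
\textbf{Step 3} [A trial process]

Let $\mathcal S(\bP)<\infty$. Divide $Q$ into $n^d$ equal cubes $Q_j$, where $n=\lfloor\sqrt L\rfloor$. Independently for each $j$, choose a uniform point $\xi_j\in Q_j$ and fill $LQ_j$ with a sample of $\bP^{\xi_j}$ restricted to that cube. Let $\mathcal C_N$ be the resulting configuration in $LQ$, and let $\mathbf T_N$ be its law. By additivity and convexity of the entropy, stationarity, and \eqref{eq:sup},
\begin{equation}\label{eq:trial}
H\big(\mathbf T_N\,\big|\,\Poi^\lambda|_{LQ}\big)\le\sum_j\frac{|LQ_j|}{|Q_j|}\int_{Q_j}\Ent[\bP^\xi|\Poi^\lambda]\dd\xi=N\mathcal S(\bP).
\end{equation}
We claim that
\begin{equation}\label{eq:LLN}
\bP_N(\mathcal C_N)\to\bP\quad\text{and}\quad|\mathcal C_N|/N\to1\qquad\text{in probability.}
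\end{equation}

Let $F$ be an $R$-local test function, and let $Q_j'=\{x:x+\square_{R/L}\subset Q_j\}$. The tags outside $\bigcup_jQ_j'$ have measure $O(n/L)=o(1)$. The variables $\int_{Q_j'}F(x,\mathcal C_N-Lx)\dd\pi(x)$ are independent and of size $O(n^{-d})$, so their sum has variance $O(n^{-d})$. For $x\in Q_j'$, stationarity and the Lipschitz dependence of $F$ on the tag give
\[
\mathbf E\,F(x,\mathcal C_N-Lx)=\frac1{|Q_j|}\int_{Q_j}\int F(\xi,C)\dd\bP^\xi(C)\dd\xi+O(1/n).
\]
So the mean of the sum tends to $\int F\dd\bP$. This proves the first limit in \eqref{eq:LLN}.

For the second, let $Z_N=|\mathcal C_N|/N$. By \eqref{eq:count}, $Z_N\ge\mass(\bP_N(\mathcal C_N))$. Since $\mass$ is lower semi-continuous and $\mass(\bP)=1$, the first limit gives $\mathbf E(1-Z_N)_+\to0$. But $\mathbf EZ_N=\int_Q\rho=1$, so $\mathbf E|Z_N-1|=2\,\mathbf E(1-Z_N)_+\to0$.

\medskip
\textbf{Step 4} [Lower bound]

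There is nothing to prove if $\mathcal S(\bP)=\infty$. Otherwise let $U\ni\bP$ be open, take $U'$ and $\eta_0$ from Lemma~\ref{lem:few}, and set
\[
B_N=\big\{C:\ \bP_N(C)\in U',\ \big||C|-N\big|\le\eta_0N\big\}.
\]
By \eqref{eq:LLN}, $\mathbf T_N(B_N)\to1$. By \eqref{eq:DV} and \eqref{eq:trial}, $\Poi^\lambda|_{LQ}(B_N)\ge e^{-N\mathcal S(\bP)-o(N)}$.

Realize $\Poi^\lambda|_{LQ}$ as $\sum_{i\le K}\delta_{Lx_i}$, where $x_1,x_2,\dots$ are independent with law $\pi$ and $K$ is an independent Poisson variable of mean $N$. If this configuration is in $B_N$, then $\bP_N(x_1,\dots,x_N)\in U$ by Lemma~\ref{lem:few}. Hence $\pi^{\otimes N}(\bP_N\in U)\ge e^{-N\mathcal S(\bP)-o(N)}$, and so $\ell^-(\bP)\ge-\mathcal S(\bP)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}, upper bound}\label{sec:upper}

From now on, $\ell^\pm$ refer to $\gamma_N=e^{-\beta\mathcal H_N}\pi^{\otimes N}$.

\begin{proof}[Proof that $\ell^+\le-\mathcal J$]
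Since $\gamma_N\le\pi^{\otimes N}$, Proposition~\ref{prop:uniform} settles the case $\bP\notin\mathcal P_{s,1}$. Let $\bP\in\mathcal P_{s,1}$. By \eqref{eq:trunc} and \eqref{eq:cont}, for every open $U\subset U_{k,\eta}$ and large $N$,
\[
\gamma_N(\bP_N\in U)\le e^{-N\theta(\E_k(\rho)-\eta)}\,\pi^{\otimes N}(\bP_N\in U).
\]
Thus $\ell^+(\bP)\le-\theta\E_k(\rho)+\theta\eta-\mathcal S(\bP)$. Let $\eta\to0$ and $k\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}, lower bound}\label{sec:lower}

We apply Lemma~\ref{lem:bad} to the parts of $g$ and $V$ that the truncation leaves out. These parts contribute little to the energy of the good particles, and the bad particles are few enough to be resampled.

\begin{proof}[Proof that $\ell^-\ge-\mathcal J$]
Let $\mathcal J(\bP)<\infty$ and let $U\ni\bP$ be open. Take $U'$ and $\eta_0$ from Lemma~\ref{lem:few}, and fix $\eta\in(0,\eta_0)$.

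\medskip
\textbf{Step 1} [Selecting the particles]

In \eqref{eq:bad} take $u=g-g_k$, $v=V-V_k$ and $t=\eta$. Since $\|(u,v)\|\to0$ as $k\to\infty$, we can fix $k$ such that $2p^\eta<e^{-\mathcal S(\bP)}$. By Proposition~\ref{prop:uniform} and Lemma~\ref{lem:bad},
\[
\pi^{\otimes N}\big(\bP_N\in U'\cap U_{k,\eta}\text{ and fewer than $\eta N$ indices are bad}\big)\ge e^{-N\mathcal S(\bP)-o(N)} .
\]
There are at most $(e/\eta)^{\eta N}$ sets of $\lfloor\eta N\rfloor$ indices. So for one such set $I$, which is deterministic, the event
\[
A_N=\{\bP_N\in U'\cap U_{k,\eta}\text{ and every bad index lies in }I\}
\]
satisfies
\begin{equation}\label{eq:volume}
\pi^{\otimes N}(A_N)\ge(\eta/e)^{\eta N}e^{-N\mathcal S(\bP)-o(N)} .
\end{equation}

\medskip
\textbf{Step 2} [Resampling and energy estimate]

Let $X_N$ have law $\pi^{\otimes N}$. Form $Y_N$ by replacing the particles $x_i$, $i\in I$, with new independent uniform points. Then $Y_N$ also has law $\pi^{\otimes N}$. Suppose that $X_N\in A_N$ and that $N$ is large. By Lemma~\ref{lem:few}, $\bP_N(Y_N)\in U$.

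Write $g=g_k+u$ and $V=V_k+v$. All four functions are non-negative, and $u$ is even. Hence the terms of $\mathcal H_N(Y_N)$ with no index in $I$ add up to at most
\[
N^2\E_k(\emp(X_N))+N\sum_{i\notin I}\Big(v(x_i)+\frac2N\sum_{j<i}u(x_i-x_j)\Big)\le N^2\big(\E_V(\rho)+2\eta\big).
\]
Here we used \eqref{eq:cont}, the bound $\E_k\le\E_V$, and the fact that every $i\notin I$ is good.

Each remaining term involves a new uniform point. There are at most $2\eta N^2$ such pair terms, each with conditional mean at most $\lambda\int g$ given $X_N$. There are at most $\eta N$ such potential terms, each with mean $N\lambda\int_QV$. Therefore, with $c=2+\|(g,V)\|$,
\begin{equation}\label{eq:energy}
\mathbf E\big[\mathcal H_N(Y_N)\,\big|\,X_N\big]\le N^2\big(\E_V(\rho)+c\eta\big)\qquad\text{on }A_N .
\end{equation}

\medskip
\textbf{Step 3} [Conclusion]

By the conditional Jensen inequality and \eqref{eq:energy},
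\[
\gamma_N(\bP_N\in U)\ge\mathbf E\big[\mathbf 1_{A_N}(X_N)\,e^{-\beta\mathcal H_N(Y_N)}\big]\ge\pi^{\otimes N}(A_N)\,e^{-N\theta(\E_V(\rho)+c\eta)} .
\]
Together with \eqref{eq:volume}, this gives
\[
\liminf_{N\to\infty}\frac1N\log\gamma_N(\bP_N\in U)\ge-\mathcal J(\bP)-c\theta\eta-\eta\log(e/\eta).
\]
The constant $c$ depends on neither $k$ nor $\eta$. Letting $\eta\to0$ proves that $\ell^-(\bP)\ge-\mathcal J(\bP)$.
\end{proof}

We have shown that $\gamma_N$ has local rate $\mathcal J$. Since $\mathbf P_{N,\beta}=\gamma_N/\gamma_N(Q^N)$, Lemmas~\ref{lem:rate} and~\ref{lem:local} complete the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{Berman} R.~J. Berman. On large deviations for Gibbs measures, mean energy and Gamma-convergence. \emph{Constr. Approx.} 48, 2018.

\bibitem{DE} P.~Dupuis and R.~S. Ellis. \emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley, 1997.

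\bibitem{DLR} P.~Dupuis, V.~Laschos and K.~Ramanan. Large deviations for configurations generated by Gibbs distributions with energy functionals consisting of singular interaction and weakly confining potentials. \emph{Electron. J. Probab.} 25, 2020.

\bibitem{FO} H.~F\"ollmer and S.~Orey. Large deviations for the empirical field of a Gibbs measure. \emph{Ann. Probab.} 16, 1988.

\bibitem{GarciaZelada} D.~Garc\'ia-Zelada. A large deviation principle for empirical measures on Polish spaces: application to singular Gibbs measures on manifolds. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55, 2019.

\bibitem{GZ} H.-O. Georgii and H.~Zessin. Large deviations and the maximum entropy principle for marked point random fields. \emph{Probab. Theory Related Fields} 96, 1993.

\bibitem{HLSS} D.~P. Hardin, T.~Lebl\'e, E.~B. Saff and S.~Serfaty. Large deviation principles for hypersingular Riesz gases. \emph{Constr. Approx.} 48, 2018.

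\bibitem{HJT} C.~Hirsch, B.~Jahnel and A.~T\'obi\'as. Lower large deviations for geometric functionals. \emph{Electron. Commun. Probab.} 25, 2020. arXiv:1910.05993.

\bibitem{HP} C.~Hirsch and M.~Petr\'akov\'a. Large-deviation analysis for canonical Gibbs measures. \emph{J. Stat. Phys.}, 2025. arXiv:2411.18483.

\bibitem{JR} S.~Janson and A.~Ruci\'nski. The deletion method for upper tail estimates. \emph{Combinatorica} 24, 2004.

\bibitem{Kallenberg} O.~Kallenberg. \emph{Random Measures, Theory and Applications}. Springer, 2017.

\bibitem{LS} T.~Lebl\'e and S.~Serfaty. Large deviation principle for empirical fields of Log and Riesz gases. \emph{Invent. Math.} 210, 2017.

\bibitem{LiuWu} W.~Liu and L.~Wu. Large deviations for empirical measures of mean-field Gibbs measures. \emph{Stochastic Process. Appl.} 130, 2020.

\bibitem{Olla} S.~Olla. Large deviations for Gibbs random fields. \emph{Probab. Theory Related Fields} 77, 1988.

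\bibitem{PG} D.~Padilla-Garza. Large Deviations Principle for the tagged empirical field of a general interacting gas. arXiv:2208.01516.

\end{thebibliography}

\end{document}
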